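\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\usepackage[square]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\HL}{\widetilde H_{\mu}(X;0,t)}
\newcommand{\HLdelta}{\widetilde H_{\delta}(X;0,t)}
\newcommand{\Rgd}{R_{\gamma,\delta}(X)}

\DeclareMathOperator{\Yam}{Yam}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SF}{SF}

\numberwithin{equation}{section}

\begin{document}

\title{On the Yamanouchi expansion of Hall-Littlewood and related polynomials via a sign-reversing involution}
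\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of Roberts' Schur expansion of the modified Hall-Littlewood polynomial $\HLdelta$ and its refinement $\Rgd$, for an arbitrary diagram $\delta\subset\zz\times\zz$. We first define an involution of Bender-Knuth type on the fillings that have the fewest inversions for their descent set. We then apply it to part of a filling to cancel every term except those indexed by Yamanouchi words that do not jam $\delta$. The only outside result used is the formula for a Schur polynomial as a quotient of alternants. The same argument expands the lowest-order term in $q$ for every descent set, including those that admit no inversion-free filling.
\end{abstract}

\section{Introduction}\label{intro}

A question of Adriano Garsia asks when the Schur expansion of the modified Hall-Littlewood polynomial $\HL$ can be read off from the inversion-free fillings of $\mu$ whose reading words are Yamanouchi. Austin Roberts answered it in \citep{Roberts}. He showed that a correct expansion always results once certain words, those that \emph{jam} the diagram, are thrown away. Our purpose is to give an elementary proof of his theorem.

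The classical Schur expansion of $\HL$ is the charge formula of \citep{LS}. A different description comes from setting $q=0$ in the formula of \citep{HHL}, which writes the modified Macdonald polynomial as a sum over fillings weighted by $q^{\inv}t^{\maj}$. These statistics make sense on any finite $\delta\subset\zz\times\zz$. Roberts used them to define $\HLdelta$, along with the part $\Rgd$ contributed by the fillings with descent set $\gamma$. His main theorem is the following.

\begin{thm}[{\citealp[Thm.~1.1]{Roberts}}]\label{main}
For all diagrams $\gamma\subset\delta$,
\[
\HLdelta=\sum_{\lambda\vdash|\delta|}\;
\sum_{\substack{w\in\Yam_\delta(\lambda)\\ \inv_\delta(w)=0}} t^{\maj_\delta(w)}s_\lambda,
\qquad
\Rgd=\sum_{\lambda\vdash|\delta|}\;
\sum_{\substack{w\in\Yam_\delta(\lambda)\\ \inv_\delta(w)=0\\ \Des_\delta(w)=\gamma}} s_\lambda.
\]
\end{thm}

\noindent
Here $\Yam_\delta(\lambda)$ consists of the Yamanouchi words of content $\lambda$ that do not jam $\delta$. Section~\ref{prelim} contains all of the definitions.

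The original proof rests on the dual equivalence graphs of \citep{Assaf} and on their local characterization in \citep{RobertsDEG}. It checks $132$ configurations on six letters by computer, and then follows the non-jamming words through graph isomorphisms by induction. It also yields results about the graphs themselves, which we do not reprove. The closest later work that we know of is \citep{KM}. There, Kaliszewski and Morse develop colored tabloids, a companion map, and crystal structures, and they relate Roberts' formula for partition shapes to the cocharge formula. The idea of passing to a single strengthened Yamanouchi condition appears in their work as the \emph{super-Yamanouchi} condition, and Lemma~\ref{yam} below is in the same spirit.

Our tool is a sign-reversing involution, modeled on the proof of the Littlewood-Richardson rule in \citep{Stembridge}. Stembridge applies an involution of \citep{BK} to the part of a tableau lying beyond the first failure of the Yamanouchi condition. To do the same for fillings, we set aside every $i+1$ that sits directly on an $i$, together with that $i$, as is done in the proof of LLT symmetry in the appendix of \citep{HHL}. The point is that when $\inv$ is as small as possible, the remaining $i$'s and $i+1$'s fall into weakly increasing blocks that can be rewritten independently. No dual equivalence, crystals, insertion algorithm, charge, or computer check is needed. Since only the minimality of $\inv$ matters, we obtain a more general statement with no added work.

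\begin{thm}\label{general}
Suppose that some filling of $\delta$ has descent set $\gamma$, and let $m$ be the least value of $\inv$ on such fillings. Then
\[
\sum_{\substack{T\colon\delta\to\zz_{>0}\\ \inv(T)=m\\ \Des(T)=\gamma}} x^{\wt(T)}
=\sum_{\lambda\vdash|\delta|}\;
\sum_{\substack{w\in\Yam_\delta(\lambda)\\ \inv_\delta(w)=m\\ \Des_\delta(w)=\gamma}} s_\lambda.
\]
\end{thm}

Section~\ref{prelim} recalls fillings, Yamanouchi words, and the symmetric functions involved. In Section~\ref{involutions} we construct the involution in Lemmas~\ref{refill} and~\ref{switch}, and identify the terms that survive and cancel in Lemmas~\ref{yam} and~\ref{cancel}. Theorem~\ref{general} and then Theorem~\ref{main} follow.

\section{Preliminaries}\label{prelim}

\subsection{Fillings and Yamanouchi Words}

We call the elements of $\zz\times\zz$ \emph{positions}. A \emph{diagram} $\delta$ is a finite set of positions, called its \emph{cells}. Positions are totally ordered by the \emph{reading order} $<$, which takes the rows from top to bottom and each row from left to right. Write $u\dn$ for the position directly below $u$. Then
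\[
u<u\dn,\qquad\text{and}\qquad u<v\iff u\dn<v\dn.
\]
The \emph{pistol} of a cell $c$ is the set of cells $v$ with $c\le v\le c\dn$. Thus two cells $u<v$ share a pistol exactly when $v\le u\dn$. We call $(u,v)$ an \emph{attacking pair} if $u<v<u\dn$.

A \emph{filling} is a map $T\colon\delta\to\zz_{>0}$, and $\wt(T)$ is the vector whose coordinate $\wt_i(T)$ counts the entries equal to $i$. Listing the entries in reading order identifies fillings with words $w$ of length $|\delta|$. We write $\inv_\delta(w)$, $\maj_\delta(w)$, and $\Des_\delta(w)$ for the statistics of the corresponding filling.

Let $p_{i,j}$ be the cell containing the $j^{th}$ from last $i$, when there is one, so that $p_{i,1}>p_{i,2}>\cdots$. The word is \emph{Yamanouchi} if, whenever $p_{i+1,j}$ exists, $p_{i,j}$ exists and $p_{i+1,j}<p_{i,j}$. The \emph{content} $\wt(T)$ of such a word is a partition.

\begin{dfn}[\citealp{Roberts}]
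A Yamanouchi word \emph{jams} $\delta$ if $p_{i+1,j+1}$ and $p_{i,j}$ share a pistol for some $i,j\ge1$. The set of Yamanouchi words of content $\lambda$ that do not jam $\delta$ is denoted $\Yam_\delta(\lambda)$.
\end{dfn}

\noindent
Since $p_{i+1,j+1}<p_{i+1,j}<p_{i,j}$ in a Yamanouchi word, jamming means that
\begin{equation}\label{jam}
p_{i,j}\le p_{i+1,j+1}\dn\quad\text{for some } i,j\ge 1.
\end{equation}

\subsection{Symmetric Functions}

For positions $u<v$, let $\chi_T(u,v)=1$ if both are cells and $T(u)>T(v)$, and let $\chi_T(u,v)=0$ otherwise. The \emph{descent set} $\Des(T)$ consists of the cells $c$ with $\chi_T(c,c\dn)=1$. Let $\arm(c)$ count the cells to the right of $c$ in its row, and let $\leg(c)$ count the cells above $c$ in its column. Then $\maj(T)=\sum_{c\in\Des(T)}(1+\leg(c))$ depends only on $\delta$ and $\Des(T)$.

A \emph{triple} $(c,d,e)$ consists of a cell $d$, a position $c$ to its left in the same row, and $e=c\dn$. It is an \emph{inversion} of $T$ in the following cases:
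\begin{enumerate}
\item $c,e\in\delta$, and $T(e)<T(d)<T(c)$ or $T(c)\le T(e)<T(d)$ or $T(d)<T(c)\le T(e)$;
\item $c\notin\delta$, $e\in\delta$, and $T(d)>T(e)$;
\item $c\in\delta$, $e\notin\delta$, and $T(c)>T(d)$.
\end{enumerate}
The number of inversions is $\inv(T)$. Observe that $\chi_T(c,d)+\chi_T(d,e)-\chi_T(c,e)$ equals $1$ on an inversion and $0$ on any other triple. Each attacking pair of cells occurs in exactly one triple, as $(c,d)$ if it lies in one row and as $(d,e)$ if not. Summing over triples gives the familiar formula of \citep{HHL},
\begin{equation}\label{inv}
\inv(T)=\sum_{u<v<u\dn}\chi_T(u,v)\;-\sum_{c\in\Des(T)}\arm(c).
\end{equation}

Let $n=|\delta|$, and let $\SF(\delta)$ be the set of fillings that use each of $1,\dots,n$ once. For $S\in\SF(\delta)$, the fundamental quasisymmetric function $F_{\sigma(S)}$ is the sum of $x_{i_1}\cdots x_{i_n}$ over all $i_1\le\dots\le i_n$ in which $i_k=i_{k+1}$ is allowed only if $k$ precedes $k+1$ in $S$. Roberts defines
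\[
\HLdelta=\sum_{\substack{S\in\SF(\delta)\\ \inv(S)=0}}t^{\maj(S)}F_{\sigma(S)},
\qquad
\Rgd=\sum_{\substack{S\in\SF(\delta)\\ \inv(S)=0,\ \Des(S)=\gamma}}F_{\sigma(S)}.
\]
To \emph{standardize} a filling, relabel its entries by $1,\dots,n$ in increasing order, breaking ties by reading order. This preserves $\chi$, and hence $\Des$ and $\inv$. By definition, $F_{\sigma(S)}$ is the sum of $x^{\wt(T)}$ over the fillings $T$ that standardize to $S$. Therefore
\begin{equation}\label{monomial}
\Rgd=\sum_{\substack{T\colon\delta\to\zz_{>0}\\ \inv(T)=0,\ \Des(T)=\gamma}}x^{\wt(T)}.
\end{equation}

Finally, in $N$ variables let $\rho=(N-1,\dots,1,0)$, and let $a_\alpha=\sum_{\pi\in S_N}\sgn(\pi)\,\pi(x^\alpha)$. This \emph{alternant} changes sign when two coordinates of $\alpha$ are exchanged. For a partition $\lambda$ with at most $N$ parts, the classical formula \citep[Thm.~7.15.1]{Stanley} states that
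\begin{equation}\label{bialternant}
a_{\lambda+\rho}=a_\rho\, s_\lambda(x_1,\dots,x_N).
\end{equation}

\section{Involutions on minimal fillings}\label{involutions}

Fix $\gamma$, $\delta$, and $m$ as in Theorem~\ref{general}. A filling $T$ is \emph{minimal} if $\Des(T)=\gamma$ and $\inv(T)=m$.

\subsection{The involutions $\theta_{i,z}$}

The following terms refer to a chosen value $i\ge1$. A \emph{domino} of $T$ is a pair of cells $(c,c\dn)$ with $T(c)=i+1$ and $T(c\dn)=i$. Distinct dominoes are disjoint. A cell is \emph{free} if it contains $i$ or $i+1$ and lies in no domino. A \emph{refilling} $T'$ of $T$ puts $i$ or $i+1$ in each free cell of $T$ and keeps all other entries. It is \emph{sorted} if $T'(u)\le T'(v)$ whenever $u<v$ are free cells of $T$ that share a pistol.

\begin{lem}\label{refill}
Let $T$ be minimal. Then $T$ is sorted, as a refilling of itself. Moreover, every sorted refilling of $T$ is minimal and has the same free cells as $T$.
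\end{lem}

\begin{proof}
Let $T'$ be a sorted refilling. Every domino of $T$ is a domino of $T'$. Conversely, a domino of $T'$ cannot consist of two free cells of $T$, because $T'$ is sorted. So it meets a domino of $T$. The common cell has the same entry in $T$ and $T'$, so it is the top of both dominoes or the bottom of both, and the two coincide. Thus $T$ and $T'$ have the same dominoes and the same free cells.

The values $\chi_T(u,v)$ and $\chi_{T'}(u,v)$ can differ only if both entries lie in $\{i,i+1\}$ and at least one of the cells is free. A descent with both entries in $\{i,i+1\}$ is a domino, so $\Des(T')=\Des(T)$.

Now compare the first sum in (\ref{inv}) for $T$ and $T'$. Take a free cell $v$ and a domino $(c,c\dn)$. Among the pairs joining $v$ to this domino, only $(c,v)$ and $(v,c\dn)$ can have $\chi=1$. Each of these is attacking if and only if $c<v<c\dn$, and in that case exactly one has $\chi=1$, whichever value $v$ contains. So such pairs contribute equally for $T$ and $T'$. Attacking pairs of free cells contribute $0$ for $T'$ and some $k\ge0$ for $T$. Hence
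\[
\inv(T')=\inv(T)-k.
\]
A sorted refilling exists, since we may put $i$ in every free cell. The minimality of $T$ therefore forces $k=0$, and so every sorted refilling is minimal. Finally, $T$ is sorted, because $k=0$ and two free cells $u,u\dn$ with $T(u)>T(u\dn)$ would form a domino.
\end{proof}

\begin{dfn}
Let $T$ be minimal and let $z$ be a position. List the free cells that precede $z$ in reading order, and cut the list into \emph{blocks} wherever two consecutive cells do not share a pistol. By Lemma~\ref{refill}, each block reads $i^a(i+1)^b$ for some $a,b\ge0$. Define $\theta_{i,z}(T)$ by rewriting each block as $i^b(i+1)^a$.
\end{dfn}

\noindent
Notice that $\theta_{i,z}$ exchanges the number of $i$'s with the number of $i+1$'s among the free cells before $z$, and that it changes no other cell.

\begin{lem}\label{switch}
Let $T$ be minimal, and suppose that no free cell $v$ with $z\le v<z\dn$ contains $i$. Then $T'=\theta_{i,z}(T)$ is minimal, and $\theta_{i,z}(T')=T$.
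\end{lem}

\begin{proof}
Let $u<v\le u\dn$ be free cells. If $v<z$, then all free cells from $u$ to $v$ lie in the pistol of $u$, so $u$ and $v$ are in one block. If $u<z\le v$, then $v\le u\dn<z\dn$, so $T'(v)=T(v)=i+1$. If $z\le u$, then neither entry has changed. In each case $T'(u)\le T'(v)$, so $T'$ is a sorted refilling. By Lemma~\ref{refill}, $T'$ is minimal and has the same free cells as $T$. It thus has the same blocks, and rewriting them again restores $T$.
\end{proof}

\subsection{The proofs of Theorems~\ref{main} and \ref{general}}

Call a cell $z$ with $T(z)=i+1\ge2$ \emph{deficient} if
\[
\bigl|\{v\ge z\colon T(v)=i+1\}\bigr|\;>\;\bigl|\{v\ge z\dn\colon T(v)=i\}\bigr|.
\]
Equivalently, $p_{i+1,j}$ is \emph{not} deficient exactly when
\begin{equation}\label{good}
p_{i,j}\text{ exists and }\ p_{i+1,j}\dn\le p_{i,j}.
\end{equation}

\begin{lem}\label{yam}
A minimal filling has no deficient cell if and only if its word is Yamanouchi and does not jam $\delta$.
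\end{lem}

\begin{proof}
If no cell is deficient, then (\ref{good}) gives $p_{i+1,j}<p_{i,j}$ and $p_{i+1,j+1}\dn<p_{i+1,j}\dn\le p_{i,j}$ whenever the cells on the left exist. So the word is Yamanouchi and (\ref{jam}) fails.

Conversely, suppose that the word is Yamanouchi and that $u=p_{i+1,j}$ is deficient. Then $v=p_{i,j}$ satisfies $u<v<u\dn$. By Lemma~\ref{refill}, $u$ and $v$ are not both free. If $u$ lies in a domino, then $u\dn$ contains an $i$ that comes after $v$, so $j\ge2$ and $p_{i,j-1}\le u\dn=p_{i+1,j}\dn$. If $v$ lies in a domino $(c,v)$, then $c$ contains an $i+1$ that comes before $u$, so $c\le p_{i+1,j+1}$ and $p_{i,j}=c\dn\le p_{i+1,j+1}\dn$. Either way (\ref{jam}) holds, and the word jams $\delta$.
\end{proof}

\begin{lem}\label{cancel}
Let $T$ be a minimal filling whose last deficient cell is $z$, and let $T(z)=i+1$. Then $T'=\theta_{i,z}(T)$ is minimal, its last deficient cell is $z$, and $\theta_{i,z}(T')=T$. Furthermore,
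\begin{equation}\label{weights}
\wt_i(T')=\wt_{i+1}(T)-1,\qquad \wt_{i+1}(T')=\wt_i(T)+1.
\end{equation}
\end{lem}

\begin{proof}
Write $z=p_{i+1,j}$. Since $z$ is deficient, at most $j-1$ cells $v\ge z\dn$ contain $i$. If $j\ge2$, the later cell $p_{i+1,j-1}$ is not deficient, so $p_{i,j-1}\ge p_{i+1,j-1}\dn>z\dn$. Hence, for any $j\geq 1$, exactly $j-1$ cells $v\ge z\dn$ contain $i$, and $z\dn$ is not one of them. In particular, $z$ is free. By Lemma~\ref{refill}, no free cell in the pistol of $z$ contains $i$. Lemma~\ref{switch} now shows that $T'$ is minimal and that $\theta_{i,z}(T')=T$.

Whether a cell is deficient depends only on the entries from that cell onward. Since $T$ and $T'$ agree from $z$ onward, $z$ is also the last deficient cell of $T'$.

Let $r$ be the number of dominoes $(c,c\dn)$ with $c\ge z$, or equivalently with $c\dn\ge z\dn$. Among the free cells $v\ge z$, exactly $j-r$ contain $i+1$. Those containing $i$ all satisfy $v\geq z\dn$, so there are $j-1-r$ of them. Each domino contains one $i$ and one $i+1$. Thus, outside the blocks, $i+1$ occurs exactly once more than $i$. Inside the blocks the two counts are exchanged, which gives (\ref{weights}).
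\end{proof}

\begin{figure}[ht]
\ytableausetup{centertableaux}
\[
\ytableaushort{32{\mathbf{3}},211,111}
\qquad\longleftrightarrow\qquad
\ytableaushort{33{\mathbf{3}},211,111}
\]
\caption{Two inversion-free fillings paired by Lemma~\ref{cancel}, with $i=2$ and $z$ in bold. The only domino is in the first column, and the only block is the middle cell of the top row. The word on the left is Yamanouchi but jams $(3,3,3)$.}
\end{figure}

\begin{proof}[{\bf Proof of Theorem~\ref{general}}]
It suffices to prove the identity in $N$ variables for each $N\ge|\delta|$. Let $\mathcal M$ be the set of minimal fillings with entries at most $N$, and let $f=\sum_{T\in\mathcal M}x^{\wt(T)}$.

First take $z$ later than every cell of $\delta$. For each $i<N$, Lemma~\ref{switch} shows that $\theta_{i,z}$ is an involution on $\mathcal M$, and it exchanges $\wt_i$ with $\wt_{i+1}$. Hence $f$ is symmetric, and so
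\[
a_\rho f=\sum_{\pi\in S_N}\sgn(\pi)\,\pi(x^\rho f)=\sum_{T\in\mathcal M}a_{\wt(T)+\rho}.
\]
Next, Lemma~\ref{cancel} gives an involution $T\mapsto T'$ on the fillings in $\mathcal M$ that have a deficient cell. By (\ref{weights}), $\wt(T')+\rho$ is $\wt(T)+\rho$ with coordinates $i$ and $i+1$ exchanged, so $a_{\wt(T')+\rho}=-a_{\wt(T)+\rho}$. These fillings therefore contribute $0$ to the sum. By Lemma~\ref{yam}, the remaining fillings are the minimal ones whose word lies in some $\Yam_\delta(\lambda)$. By (\ref{bialternant}), each contributes $a_\rho s_\lambda$. Dividing by $a_\rho$ gives the result.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
If no filling of $\delta$ has descent set $\gamma$ and $\inv=0$, then both sides of the formula for $\Rgd$ vanish. Otherwise $m=0$, since $\inv$ is nonnegative, and the formula is Theorem~\ref{general} combined with (\ref{monomial}). Multiplying by $t^{\maj}$, which depends only on $\gamma$, and summing over $\gamma\subset\delta$ gives the formula for $\HLdelta$.
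\end{proof}

\begin{remark}
For an instance of Theorem~\ref{general} with $m>0$, let $\delta=(2,2)$ and let $\gamma$ consist of the upper right cell. Then $\Rgd=0$ and $m=1$. The only word on the right side of the theorem is $1211$, so the minimal fillings have generating function $s_{(3,1)}$.
\end{remark}

\end{document}
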